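\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,bbm}
\usepackage{hyperref}

\newcommand{\cl}{\mathrm{cl}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\crem}{\mathrm{Crem}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbbm{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Short proofs for Cremona bases and Coxeter arrangement matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the main results of Rettenmayr and Werner on combinatorial Cremona maps. Their realizability theorem for matroids with two Cremona bases follows from one double count, which also leads to the exact list of fields of realization. Their theorem on Coxeter arrangements follows, without the classification of Coxeter groups, from a general fact: if a simple matroid is not a union of two proper flats, then matroid automorphisms and at most one Cremona map generate the automorphism group of its coarse Bergman fan.
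\end{abstract}

\maketitle
\centerline{MSC(2020): 14T20, 05B35, 14E07}

\section{Introduction}

This paper is concerned with automorphisms of the coarse Bergman fan $B_c(M)$ of a matroid $M$. Shaw and Werner \cite{sw} constructed such automorphisms, the combinatorial Cremona maps, from those bases of $M$ whose connecting lines cover the ground set. Rettenmayr and Werner \cite{rw} call these bases Cremona bases and prove two main theorems about them. The first is a criterion for realizability.

\begin{thm}[{\cite[Theorem 1.2]{rw}}]\label{intro:real}
If a simple connected matroid $M$ of rank $d+1\geq 3$ has two Cremona bases with exactly one common element, then $M$ is realizable over every field of cardinality at least $|E(M)|-d$.
\end{thm}

The second describes $\Aut(B_c(M))$ for reflection arrangements.

\begin{thm}[{\cite[Theorem 3.1, Proposition 7.1, Theorem 7.4]{rw}}]\label{intro:cox}
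For the matroid $M$ of a finite irreducible Coxeter group, $\Aut(M)$ and at most one Cremona map generate $\Aut(B_c(M))$. Outside types $A_n$ and $B_n$ we have $\Aut(B_c(M))=\Aut(M)$.
\end{thm}

Our aim is to give simpler proofs of both theorems. The only earlier proofs we know of are those in \cite{rw}, and no result of that paper is used here. Section \ref{sec:back} states the two facts on Bergman fans which we quote. They are needed for Theorem \ref{intro:cox} only.

In \cite{rw}, Theorem \ref{intro:real} is proved by sorting the connected flats of $M$ and of a vector configuration into several kinds and comparing their ranks in both directions. In section \ref{sec:one} we replace this by a double count (Lemma \ref{compare}), which shows that only the cycles of a graph have to be compared. Section \ref{sec:two} then proves Theorem \ref{intro:real} in the detailed form of \cite[Theorem 6.3]{rw}, and Corollary \ref{sharp} turns the bound into a necessary and sufficient one. The same lemma shows that any two Cremona bases are exchanged by an involution of $M$, for which \cite{rw} needs a second analysis of flats.

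The support graph, the star structure in Theorem \ref{stars}, the involution and the realizing vectors all come from \cite{rw}; our contribution here is the shorter verification. A Cremona basis is a frame in the sense of Zaslavsky \cite{za}, and Lemma \ref{compare} is a version of his theorem that a frame matroid is determined by its graph and its balanced cycles. In that language, the common element of the two bases is a balancing vertex, and the equivalence classes in section \ref{sec:two} play the role of the unbalancing classes of DeVos and Funk \cite{df}.

The proof of Theorem \ref{intro:cox} in \cite{rw} runs through the classification. Type $A_n$ rests on the automorphism group of $M_{0,n+2}^{\mathrm{trop}}$ \cite{ap}. Types $B_n$ and $H_3$ rest on the theorems of \cite{sw} on Dowling matroids and on rank three. The other types are settled one at a time by counting neighbors in the nested set complex, using \cite{arw}. We need none of this. A matroid is \emph{round} if its ground set is not a union of two proper flats, a notion going back to Kung \cite{ku}. In section \ref{sec:round} we show:

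\begin{thm}\label{intro:round}
For a simple round matroid $M$ of rank at least $3$, every automorphism of $B_c(M)$ has the form $\pi$ or $\crem_b\circ\pi$, where $\pi\in\Aut(M)$ and $b$ is a Cremona basis.
\end{thm}

In rank three this is contained in \cite[Theorem 9.5]{sw}. In general it appears to be new, and it answers \cite[Question 1.1]{rw} positively for round matroids. Section \ref{sec:cox} deduces Theorem \ref{intro:cox} by applying a few reflections.

{\bf Notation:} Points, lines and hyperplanes are flats of rank one, rank two and corank one. Graphs may have parallel edges, and two parallel edges form a cycle. Paths and cycles are identified with their edge sets. Other matroid terminology follows \cite{ox}.

\section{Bergman fans and Cremona maps}\label{sec:back}

Let $M$ be a simple connected matroid on $E$. Write $(v_e)_{e\in E}$ for the standard basis of $\R^E$, and put $v_S=\sum_{e\in S}v_e$, $\one=v_E$ and $V=\R^E/\R\one$. We use the same symbols for vectors and for their classes in $V$. The Bergman fan $B(M)\subseteq V$ consists of all $w$ whose minimum on each circuit is attained at least twice. Equivalently, all the sets $\{e: w_e\geq t\}$ are flats. In particular, $v_S\in B(M)$ if and only if $S$ is a flat, so a permutation of $E$ preserves $B(M)$ if and only if it lies in $\Aut(M)$.

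The coarse structure $B_c(M)$ is the subfan with support $B(M)$ of the normal fan of the matroid polytope. An automorphism of $B_c(M)$ is a linear automorphism of $V$ which maps the lattice $\Z^E/\Z\one$ onto itself and permutes the cones.

\begin{prop}[{\cite[Section 2]{fs}, \cite[Proposition 2]{ak}}]\label{dim}
Let $w\in B(M)$, and let $\emptyset=F_0\subsetneq\dots\subsetneq F_k=E$ be the sets $\{e:w_e\geq t\}$. Denote by $c(w)$ the number of connected components of $\bigoplus_{i=1}^k (M|F_i)/F_{i-1}$. Then the smallest cone of $B_c(M)$ containing $w$ has dimension $c(w)-1$.
\end{prop}

Thus $c(w)$ is invariant under $\Aut(B_c(M))$, and $w$ has at most $c(w)$ distinct coordinates. The case $c(w)=2$ shows that the primitive ray generators are the vectors $v_F$, where $F$ is a non-empty proper flat with $M|F$ and $M/F$ connected. Every automorphism permutes these vectors.

\begin{defi}[\cite{sw,rw}]
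A basis $b$ of a loopfree matroid is a Cremona basis if every element lies in the closure of at most two elements of $b$.
\end{defi}

\begin{prop}[{\cite[Theorem 8.3, Lemma 8.4]{sw}}]\label{crem}
For a Cremona basis $b$ of $M$, the assignments $v_x\mapsto v_{\cl(b\setminus\{x\})}$ for $x\in b$ and $v_e\mapsto v_e$ for $e\notin b$ define an involutive automorphism $\crem_b$ of $B_c(M)$.
\end{prop}

\section{Matroids with one Cremona basis}\label{sec:one}

Let $M$ be a loopfree matroid on $E$ with a Cremona basis $b$. The \emph{support} $\supp_b(e)$ of $e\in E$ is the smallest subset of $b$ whose closure contains $e$. For $S\subseteq E$ let $\supp_b(S)$ be the union of the supports of its elements. The \emph{support graph} $G_b$ has vertex set $b$, and each element with a two-element support is an edge joining these two vertices. No element of $b$ is an edge, and if $M$ is simple, all other elements are. Since an element of a circuit lies in the closure of the others, we have
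\begin{equation}\label{twice}
\supp_b(e)\subseteq\supp_b(C\setminus\{e\})\quad\text{for every circuit $C$ and every } e\in C.
\end{equation}

\begin{lemma}\label{triangle}
Let $M$ be simple, and let $\{e,f,g\}$ be a three-element circuit.
\begin{enumerate}
\item If $e\in b$, then the line $\cl\{e,f,g\}$ is spanned by two elements of $b$.
\item If $e\notin b$, then $\supp_b(e)$ meets $\supp_b(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{twice} we may assume $\supp_b(f)=\{e,y\}$ for some $y\in b$. Then $\cl\{e,f\}=\cl\{e,y\}$.

(2) If the supports were disjoint, \eqref{twice} would give first $\supp_b(e)=\supp_b(g)$ and then $\supp_b(f)\subseteq\supp_b(e)$, which is absurd.
\end{proof}

\begin{lemma}\label{cycle}
A cycle $Z$ of $G_b$ is independent if and only if $\cl(Z)$ contains all vertices of $Z$. Otherwise it is a circuit.
\end{lemma}

\begin{proof}
The first claim holds since $Z$ lies in the flat spanned by its vertices, which has rank $|Z|$. A non-empty proper subset of $Z$ has a vertex of degree one, so by \eqref{twice} it is not a circuit.
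\end{proof}

\begin{lemma}\label{compare}
Let $M\neq M'$ be loopfree matroids on $E$. Then some set $C$ is a circuit in one of them and independent in the other. If $b$ is a Cremona basis of both, giving the same supports in both, then every such $C$ is a cycle of $G_b$.
\end{lemma}

\begin{proof}
For the first claim, take a minimal set which is dependent in exactly one of the matroids. For the second, \eqref{twice} shows that each vertex in $\supp_b(C)$ belongs to the supports of at least two elements of $C$, and independence gives $|C|\leq|\supp_b(C)|$. Hence
\[
2\,|\supp_b(C)|\;\leq\;\sum_{e\in C}|\supp_b(e)|\;\leq\;2\,|C|\;\leq\;2\,|\supp_b(C)|.
\]
Equality holds throughout, so $C$ consists of edges and is a union of vertex-disjoint cycles. If there were more than one, each would be independent and would span its vertices. Then $C$ would have rank $|\supp_b(C)|=|C|$ in both matroids, a contradiction.
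\end{proof}

\section{Matroids with two Cremona bases}\label{sec:two}

Throughout this section, $M$ is simple and connected of rank $d+1\geq3$, and $b$ and $b^\ast$ are Cremona bases of $M$. We first show that the edges $b^\ast\setminus b$ form stars in $G_b$ with centers in $b\cap b^\ast$, as in \cite[Theorem 6.1]{rw}.

\begin{thm}\label{stars}
For each $x\in b\setminus b^\ast$ there are $\hat x\in b\cap b^\ast$ and $x^\ast\in b^\ast\setminus b$ with
\[
\supp_{b^\ast}(x)=\{\hat x,x^\ast\}\quad\text{and}\quad\supp_b(x^\ast)=\{\hat x,x\}.
\]
The map $x\mapsto x^\ast$ is a bijection from $b\setminus b^\ast$ to $b^\ast\setminus b$.
\end{thm}

\begin{proof}
For $x\in b\setminus b^\ast$ let $L_x$ be the line spanned by $\supp_{b^\ast}(x)$. By Lemma \ref{triangle} (1) we have $L_x\cap b=\{x,y\}$ for some $y\neq x$.

Suppose that $y\notin b^\ast$, so that $L_y=L_x$. As $M$ is connected of rank at least $3$, some edge of $G_b$ joins one of $x,y$, say $x$, to a third vertex $z$. Lemma \ref{triangle} (2), applied to $b^\ast$, gives an element $p\in\supp_{b^\ast}(x)\cap\supp_{b^\ast}(z)$. Since $p\in L_x\cap b^\ast$, we have $p\notin b$. In particular $p\neq z$, so $z\notin b^\ast$. Both $L_x$ and $L_z$ contain $p$ and are spanned by two elements of $b$, so both equal $\cl(\supp_b(p))$. This contradicts $z\notin L_x$.

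Hence $\hat x:=y$ lies in $L_x\cap b^\ast=\supp_{b^\ast}(x)$. The other element $x^\ast$ of this set lies in $L_x\setminus\{x,y\}$, which gives the second formula. That formula recovers $x$ from $x^\ast$, and $|b\setminus b^\ast|=|b^\ast\setminus b|$.
\end{proof}

\begin{corollary}[{\cite[Corollary 6.2]{rw}}]\label{involution}
The involution $\tau$ of $E$ which exchanges each $x\in b\setminus b^\ast$ with $x^\ast$ and fixes all other elements is an automorphism of $M$ with $\tau(b)=b^\ast$.
\end{corollary}

\begin{proof}
We claim that $\supp_{b^\ast}(\tau(e))=\tau(\supp_b(e))$ for all $e\in E$. For $e\in b\cup b^\ast$ this is immediate from Theorem \ref{stars}. Let $e\notin b\cup b^\ast$ and $\supp_b(e)=\{x,y\}$. The claim is clear if $x,y\in b^\ast$, so assume $x\notin b^\ast$. If $y\in b^\ast$, then $y=\hat x$ by Lemma \ref{triangle} (2), and $e\in\cl\{x^\ast,y\}$ as required. If $y\notin b^\ast$, then each of $x^\ast,y^\ast$ lies in exactly one of $\supp_{b^\ast}(x)$ and $\supp_{b^\ast}(y)$, hence in $\supp_{b^\ast}(e)$ by \eqref{twice}.

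The claim says that $M$ and its image $M'$ under $\tau$ have the same supports with respect to $b$, and also with respect to $b^\ast$. If $M\neq M'$, the set $C$ from Lemma \ref{compare} is a cycle in both $G_b$ and $G_{b^\ast}$, so it avoids $b\cup b^\ast$. Then $\tau(C)=C$, and $C$ has the same rank in $M$ and $M'$, a contradiction.
\end{proof}

Now assume that $b=\{b_0,\dots,b_d\}$ and $b\cap b^\ast=\{b_0\}$. Let $E_0$ be the set of edges of $G_b$ at $b_0$, and let $E_+$ be the set of all other edges. Following \cite{rw}, write $e\sim f$ for $e,f\in E_0$ if $\cl(E_+\cup\{e\})=\cl(E_+\cup\{f\})$, and let $N$ be the number of equivalence classes. Since $N+1\leq|E_0|+1\leq|E|-d$, the next result contains Theorem \ref{intro:real}.

\begin{thm}[{\cite[Theorem 6.3]{rw}}]\label{real}
Let $K$ be a field with $|K|\geq N+1$, and let $u_0,\dots,u_d$ be a basis of $K^{d+1}$. Choose $\kappa\colon E_0\to K^\times$ such that $\kappa(e)=\kappa(f)$ if and only if $e\sim f$. Then $M$ is realized by $\sigma(b_i)=u_i$ and
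\[
\sigma(e)=\begin{cases}
u_0-\kappa(e)u_i&\text{if $e\in E_0$ joins $b_0$ and $b_i$,}\\
u_i-u_j&\text{if $e\in E_+$ joins $b_i$ and $b_j$ with $i<j$.}
\end{cases}
\]
\end{thm}

\begin{proof}
(1) We first show that
\begin{equation}\label{miss}
b_i\notin\cl(E_+\cup\{e\})\quad\text{for all $i\geq1$ and $e\in E_0$.}
\end{equation}
By Theorem \ref{stars} we have $b^\ast=\{b_0,b_1^\ast,\dots,b_d^\ast\}$ with $\supp_{b^\ast}(b_i)=\{b_0,b_i^\ast\}$. So the hyperplane $\cl(b^\ast\setminus\{b_0\})$ does not contain $b_i$. It does contain $E_+$, since every element outside it lies on a line $\cl\{b_0,b_j^\ast\}=\cl\{b_0,b_j\}$. Thus $b_i\notin\cl(E_+)$. If \eqref{miss} failed, the exchange property would give $e\in\cl(E_+\cup\{b_i\})\subseteq\cl(b\setminus\{b_0\})$, which is false.

(2) The vectors $\sigma(e)$ define a loopfree matroid on $E$ with Cremona basis $b$ and the same supports as $M$. By Lemma \ref{compare}, it suffices to show that a cycle $Z$ of $G_b$ is dependent in $M$ if and only if its vectors are linearly dependent.

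If $Z$ avoids $b_0$, its vectors sum to zero with suitable signs. Moreover $Z\subseteq E_+$, so $Z$ is dependent in $M$ by \eqref{miss} and Lemma \ref{cycle}.

Otherwise $Z$ consists of two edges $e,f\in E_0$, ending in $b_i$ and $b_j$, and a possibly empty path $P\subseteq E_+$ from $b_i$ to $b_j$. The vectors of $P$ are independent. Modulo their span we have $u_i=u_j$, while $u_0$ and $u_i$ stay independent. So the vectors of $Z$ are dependent if and only if $\kappa(e)=\kappa(f)$, that is, $e\sim f$. If $e\sim f$, then $Z\subseteq\cl(E_+\cup\{e\})$, and $Z$ is dependent in $M$ by \eqref{miss} and Lemma \ref{cycle}. Conversely, if $Z$ is dependent in $M$, it is a circuit, so $\cl(P\cup\{e\})=\cl(P\cup\{f\})$ and $e\sim f$.
\end{proof}

The argument also yields the optimal bound. For a connected component $A$ of the graph $G_b-b_0$, let $N_A\leq N$ be the number of equivalence classes among the edges from $b_0$ to $A$.

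\begin{corollary}\label{sharp}
If $b\cap b^\ast=\{b_0\}$, then $M$ is realizable over a field $K$ if and only if $|K|\geq 1+\max_A N_A$.
\end{corollary}

\begin{proof}
In step (2) we compared $\kappa(e)$ and $\kappa(f)$ only for edges ending in the same component. So $\kappa$ can be chosen separately for each $A$, and the condition is sufficient. Conversely, take $b_0$, a vertex $b_i$ of $A$, and $N_A$ inequivalent edges from $b_0$ to $A$. All of them lie in $\cl(E_+\cup\{b_0,b_i\})$. In $M/E_+$ none of them is a loop and no two are parallel, by \eqref{miss} and because $\cl(E_+\cup\{b_i\})\subseteq\cl(b\setminus\{b_0\})$. (If $b_0$ were parallel to one of the edges $e$, the other end of $e$ would violate \eqref{miss}.) Hence $M$ has a minor $U_{2,N_A+2}$, which forces $|K|\geq N_A+1$.
\end{proof}

\section{Round matroids}\label{sec:round}

Let $M$ be simple and round of rank at least $3$. Then $M/F$ is connected for every proper flat $F$, since a decomposition of $M/F$ into non-empty direct summands $E_1,E_2$ would cover $E$ by the proper flats $F\cup E_1$ and $F\cup E_2$. In particular $M$ is connected. Fix $\varphi\in\Aut(B_c(M))$. By section \ref{sec:back}, it permutes the vectors $v_F$ of the non-empty proper connected flats.

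The following lemma is a case of \cite[Corollary 7.5]{sw}. We give a direct proof.

\begin{lemma}\label{point}
If $e\in E$ and $\varphi(v_e)=v_F$, then $F$ is a point or a hyperplane.
\end{lemma}

\begin{proof}
The map $\varphi$ induces an isomorphism
\[
\bar\varphi\colon V/\R v_e\longrightarrow V/\R v_F=(\R^F/\R v_F)\oplus(\R^{E\setminus F}/\R v_{E\setminus F}).
\]
Let $L$ be a line through $e$, and let $\epsilon>0$ be small. Since $M/L$ is connected, $c(v_e+\epsilon v_L)=3$. So $v_F+\epsilon\varphi(v_L)$ has at most three distinct coordinates, and $\varphi(v_L)$ is constant on $F$ or on $E\setminus F$. In other words, $\bar\varphi(v_L)$ lies in one of the two summands. The sets $L\setminus\{e\}$ partition $E\setminus\{e\}$, so up to scaling, $\sum_L v_L=0$ is the only linear relation among the $v_L$ in $V/\R v_e$. As those $\bar\varphi(v_L)$ which lie in a given summand must add up to zero, all $\bar\varphi(v_L)$ lie in the same summand $U$.

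Let $G$ be any flat comparable with $F$, and put $w=\varphi^{-1}(v_G)$. Then $v_F+\epsilon v_G\in B(M)$, so $v_e+\epsilon w\in B(M)$. For small $\epsilon$, each circuit $\{e,f,g\}$ forces $w_f=w_g$. Thus $w$ is constant on each $L\setminus\{e\}$, so it is a linear combination of $v_e$ and the $v_L$. Hence the class of $v_G$ lies in $U$. If $F$ were neither a point nor a hyperplane, flats $\emptyset\neq G_1\subsetneq F\subsetneq G_2\neq E$ would give non-zero classes in different summands, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:round}]
(1) Let $a$ be the set of all $x\in E$ such that $\varphi(v_x)=v_{H_x}$ for a hyperplane $H_x$, and let $b$ be the corresponding set for $\varphi^{-1}$. By Lemma \ref{point} there is a bijection $\pi\colon E\setminus a\to E\setminus b$ with $\varphi(v_e)=v_{\pi(e)}$. In particular $|a|=|b|$. If $a=\emptyset$, then $\varphi=\pi\in\Aut(M)$. So assume $a\neq\emptyset$, and put $D_x=E\setminus H_x$, so that $\varphi(v_x)=-v_{D_x}$. Applying $\varphi$ to $\sum_e v_e=0$ gives
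\begin{equation}\label{sum}
\sum_{x\in a}v_{D_x}=v_{E\setminus b}+k\one\quad\text{in $\Z^E$, for some $k\in\Z$.}
\end{equation}
We have $|a|\geq2$, since for $a=\{x\}$ this equation would make $H_x=b$ a point.

(2) We claim that all distinct $x,y\in a$ satisfy
\begin{equation}\label{meet}
D_x\cap D_y\subseteq\pi(L\setminus a),\quad\text{where } L=\cl\{x,y\}.
\end{equation}
Note first that if $z\in a$ and $G$ is a proper flat with $v_{H_z}+v_G\in B(M)$, then $G\subseteq H_z$. Indeed, $H_z\cup G$ is a flat, and it is proper by roundness. Since $H_x\neq H_y$, this shows $v_x+v_y\notin B(M)$. So $L$ has at least three elements and is connected, and $\varphi(v_L)=v_G$ for a non-empty proper flat $G$. For each $z\in L\cap a$ we have $v_z+v_L\in B(M)$, and therefore $G\cap D_z=\emptyset$. By linearity,
\[
v_{\pi(L\setminus a)}-\sum_{z\in L\cap a}v_{D_z}=v_G+t\one\quad\text{in $\Z^E$, for some $t\in\Z$.}
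\]
The left side is non-negative on $G$. So $t\geq-1$, and all its coordinates are at least $-1$. At an element of $D_x\cap D_y$ this is possible only if that element lies in $\pi(L\setminus a)$, which proves \eqref{meet}.

(3) By \eqref{meet}, an element of $b$ lies in at most one $D_x$, so $k\leq1$ in \eqref{sum}. By roundness $D_x\cap D_y\neq\emptyset$, so $k\geq1$. Thus the sets $D_x\cap b$ partition $b$, and each $\pi(e)$ with $e\notin a$ lies in two sets $D_x$. By \eqref{meet} again, each $e\notin a$ lies on a line through two elements of $a$. The same argument for $\varphi^{-1}$ shows that each $e\notin b$ lies on a line through two elements of $b$.

(4) No set $D_x\cap b$ is empty. Otherwise $\varphi$ would send $v_S$ to zero for $S=\{x\}\cup\pi^{-1}(D_x)$, although $S\neq E$ because $|a|\geq 2$. As $|a|=|b|$, each $D_x\cap b$ consists of a single element $\pi(x)$, and this extends $\pi$ to a permutation of $E$. The flat $H_x$ contains $b\setminus\{\pi(x)\}$ but not $\pi(x)$, so $b$ is independent. By (3) it is a Cremona basis, and $H_x=\cl(b\setminus\{\pi(x)\})$. Hence $\varphi=\crem_b\circ\pi$. By Proposition \ref{crem}, $\pi$ preserves $B(M)$, so $\pi\in\Aut(M)$.
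\end{proof}

\begin{corollary}\label{generate}
For every simple round matroid $M$, the group $\Aut(B_c(M))$ is generated by $\Aut(M)$ and at most one Cremona map. It equals $\Aut(M)$ if and only if $M$ has rank at most $2$ or has no Cremona basis.
\end{corollary}

\begin{proof}
In rank one $V=0$, and in rank two the $v_e$ are the only ray generators, so every automorphism is a permutation of $E$. In higher rank $\crem_b$ is not a permutation. Since $\tau\circ\crem_b\circ\tau^{-1}=\crem_{\tau(b)}$ for $\tau\in\Aut(M)$, Corollary \ref{involution} shows that all Cremona maps are conjugate under $\Aut(M)$. Now apply Theorem \ref{intro:round}.
\end{proof}

\section{Coxeter arrangements}\label{sec:cox}

Let $W$ be a finite irreducible Coxeter group acting on Euclidean space $\R^n$ by its geometric representation \cite{hu}. Let $\Phi$ be its set of roots, all of length one. It spans $\R^n$ and is stable under the reflections $s_\alpha(v)=v-2(v,\alpha)\alpha$ for $\alpha\in\Phi$. The matroid $M$ of $W$ is the vector matroid on $\Phi/\{\pm1\}$.

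\begin{lemma}\label{coxround}
The matroid $M$ is round.
\end{lemma}

\begin{proof}
Suppose that $\Phi\subseteq U_1\cup U_2$ for proper subspaces $U_1,U_2$. The span $U$ of $\Phi\setminus U_1$ is non-zero and lies in $U_2$. Every reflection $s_\alpha$ preserves $U$: if $\alpha\in U_1$, it permutes $\Phi\setminus U_1$, and otherwise $\alpha\in U$. Hence each simple root lies in $U$ or in $U^\perp$. Both cases occur, so the Coxeter graph is disconnected, a contradiction.
\end{proof}

\begin{prop}\label{coxbasis}
For $n\geq3$, the matroid $M$ has a Cremona basis if and only if $W$ is of type $A_n$ or $B_n$. In type $B_n$ this basis is unique.
\end{prop}

\begin{proof}
With orthonormal vectors $\varepsilon_i$, the roots $(\varepsilon_i-\varepsilon_{n+1})/\sqrt2$ form a Cremona basis in type $A_n$, and the roots $\varepsilon_i$ form one in type $B_n$.

Conversely, let $b\subseteq\Phi$ represent a Cremona basis, and let $x,y,z\in b$ be distinct. By Lemma \ref{coxround} some root $\beta$ lies outside $\cl(b\setminus\{y\})\cup\cl(b\setminus\{z\})$, so it has support $\{y,z\}$. As the root $s_x(\beta)=\beta-2(\beta,x)x$ cannot have support $\{x,y,z\}$, we find
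\begin{equation}\label{perp}
(\beta,x)=0\quad\text{for every root $\beta$ with support $\{y,z\}$.}
\end{equation}
In particular $x\perp y$ implies $x\perp z$. So either all pairs in $b$ are orthogonal, or none is.

Suppose that all pairs are orthogonal. Take roots $\alpha=px+qy$ and $\beta=p'y+q'z$ with non-zero coefficients. The root
\[
s_\alpha(\beta)=-2pqp'\,x+p'(1-2q^2)\,y+q'z
\]
has at most two non-zero coefficients, so $p^2=q^2=1/2$. Applying $s_x$ and $s_y$, we see that all signs occur. Thus $\Phi$ consists of all $\pm x$ and $(\pm x\pm y)/\sqrt2$, and it has type $B_n$. Here $\pm b$ is determined by $\Phi$ as the set of roots having inner product $1/2$ with no root.

Suppose that no pair is orthogonal. By \eqref{perp}, all roots with support $\{y,z\}$ are then proportional. For $t=(y,z)$ this applies to $s_y(z)=z-2ty$ and $s_z(y)=y-2tz$, so $t=\pm1/2$. Fix $x\in b$, and choose the signs of the other $y\in b$ such that $(x,y)=1/2$. Then \eqref{perp} for $z-2ty$ gives $t=1/2$. So $b$ has the same Gram matrix as the vectors $(\varepsilon_i-\varepsilon_{n+1})/\sqrt2$, and $\Phi$ consists of $\pm b$ and the differences of distinct elements of $b$. This is type $A_n$.
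\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:cox}]
Combine Lemma \ref{coxround}, Corollary \ref{generate} and Proposition \ref{coxbasis}.
\end{proof}

The same three results show that $\Aut(B_c(M))$ is strictly larger than $\Aut(M)$ in types $A_n$ and $B_n$ with $n\geq3$. In type $B_n$ the unique Cremona map commutes with $\Aut(M)$, so that $\Aut(B_c(M))\cong\Aut(M)\times\Z/2\Z$. The groups $\Aut(M)$ are listed in \cite{dft}.

\end{document}
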